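# The Gibbs variational principle for particles of unbounded size, without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahnel, Köppl, Steenbeck and Zass proved the Gibbs variational principle for the Asakura–Oosawa model when the radii satisfy $\mathbb E\,e^{R^{d+\delta}}<\infty$. We prove it for every radius distribution. We also prove the extensions to convex grains and to Lennard-Jones-type soft cores that they conjectured. For the area interaction without hard core, the optimal condition is $\mathbb E R^d<\infty$. For hard convex grains some condition on the shapes is needed: we construct a system of hard rectangles of equal area that has non-minimizing Gibbs measures at every activity.

## 1. Introduction

### Setting

Let $M$ be a Polish space of marks with a finite measure $\rho$ of total mass $z>0$. A particle is a pair $x=(q_x,m_x)\in\mathbb R^d\times M$, and $|x-y|$ means $|q_x-q_y|$. A configuration $\omega$ is a set of particles with distinct positions, finitely many in each bounded set. Its part with positions in $\Lambda$ is $\omega_\Lambda$.

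Let $\pi$ be the Poisson process with intensity $\lambda=\mathrm{Leb}\otimes\rho$. We write $\Lambda_n=[-n/2,n/2)^d$, $B_r$ for the closed centred ball, $|A|$ for volume, $P[f]$ for expectation, and $P_\Lambda$ for the law of $\omega_\Lambda$. The set $\mathcal P$ of stationary laws carries the *local topology*, generated by $P\mapsto P[f]$ for bounded measurable local $f$.

Given an energy $H$ on finite configurations, put $Z_n=\pi_{\Lambda_n}[e^{-H}]$ and
$$I(P)=\lim_n \frac{\mathrm{Ent}(P_{\Lambda_n}|\pi_{\Lambda_n})}{n^d},\qquad e(P)=\lim_n\frac{P[H(\omega_{\Lambda_n})]}{n^d},\qquad \psi=\lim_n\frac{\log Z_n}{n^d}.$$
Here $\mathrm{Ent}$ is relative entropy, and the first limit always exists. We set $I+e=\infty$ when $I=\infty$. We say that *the variational principle holds on* $\mathcal Q\subset\mathcal P$ if:

1. $I+e$ is well defined and lower semicontinuous on $\mathcal Q$;
2. the pressure $\psi$ exists, is finite, and equals $-\min_{\mathcal Q}(I+e)$;
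3. a law in $\mathcal Q$ is a minimizer if and only if it is a Gibbs measure.

In the main examples the marks are compact sets $K\ni0$, called grains, and $K_x=q_x+m_x$. For $\beta,r\ge0$, the area interaction and the Asakura–Oosawa interaction are
$$H^{\rm ar}(\omega)=\beta\Big|\bigcup_{x\in\omega}(K_x\oplus B_r)\Big|,\qquad H^{\rm AO}(\omega)=H^{\rm ar}(\omega)+\sum_{\{x,y\}\subset\omega}\infty\cdot\mathbf 1\{K_x\cap K_y\neq\emptyset\}.$$
Let $\mathcal P_1$ be the set of $P\in\mathcal P$ with $P[\sum_{x\in\omega_{\Lambda_1}}|K_x\oplus B_1|]<\infty$. For balls $K=B_R$ this is the class used in [1].

### Previous results

For unmarked particles, the variational principle is known for superstable pair potentials with a strongly repulsive core (Georgii [2, 3]) and for Delaunay interactions (Dereudre and Georgii [5]). Dereudre [6] proved it for finite-range interactions, under hypotheses on the mean and boundary energies. The recent papers [13, 14] concern unmarked logarithmic gases. Existence of Gibbs measures with unbounded marks is studied in [7, 8, 9].

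For unbounded marks, the best variational principle I know is that of Jahnel, Köppl, Steenbeck and Zass [1]. They prove it on $\mathcal P_1$ for $H^{\rm AO}$ with balls, provided
$$\int e^{R^{d+\delta}}\,d\rho<\infty\quad\text{for some }\delta>0.\tag{1.1}$$
Their semicontinuity statement refers to a finer topology, so it follows from ours. They remark that (1.1) may not be optimal. They conjecture extensions to convex grains, to Lennard-Jones-type soft cores with sufficiently strong repulsion, and to other interactions resembling the area term.

### New results

**Theorem 1.** *Let $d\ge1$, $z>0$ and $\beta,r\ge0$. Assume one of the following.*

*(a) $H=H^{\rm AO}$, and $\int(|K\oplus B_1|-C|K|)^+\rho(dK)<\infty$ for some constant $C$.*

*(b) $H=H^{\rm ar}$, and $\int|K\oplus B_1|\,\rho(dK)<\infty$.*

*Then every stationary Gibbs measure lies in $\mathcal P_1$, and the variational principle holds on $\mathcal P_1$.*

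For balls the integrand in (a) is bounded when $C=2^d$. Hence **the theorem of [1] holds for every radius distribution**. The case $\beta=0$ gives polydisperse hard spheres.

Condition (a) also holds for every distribution of convex bodies with inradius at least some $\varepsilon>0$, because then $|K\oplus B_1|\le(1+1/\varepsilon)^d|K|$. It holds for arbitrary compact grains if $\int(\operatorname{diam}K)^d\,d\rho<\infty$.

**Theorem 2.** *Let the grains be balls with radii at least $R_0>0$ that satisfy (1.1). Let $\Phi:(0,\infty)\to(-\infty,\infty]$ be measurable and bounded below. Suppose that $\Phi(t)\ge ct^{-s}$ for small $t$ and $|\Phi(t)|\le Ct^{-d-\alpha}$ for large $t$, where $c,\alpha>0$ and $s>d+d^2/\delta$. Then the variational principle holds on $\mathcal P_1$ for*
$$H(\omega)=H^{\rm ar}(\omega)+\sum_{\{x,y\}\subset\omega}\Phi\Big(\frac{|x-y|}{R_x+R_y}\Big).$$

I do not claim that the relation between $s$ and $\delta$ is optimal. The next result shows that the hypotheses of Theorem 1 cannot be dropped.

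**Theorem 3.** *(a) Let $H=H^{\rm ar}$ with $\beta>0$, and let the grains be balls with $\int R^d\,d\rho=\infty$. Then $\pi$ is a Gibbs measure and $e(\pi)=\infty$. If $\beta\ge z$, there is a second stationary Gibbs measure.*

*(b) Let $d=2$, $r>0$ and $H=H^{\rm AO}$. Let $\rho$ give mass $z2^{-k}$ to the rectangle $[0,3^k]\times[0,2\cdot3^{-k-1}]$, for $k\ge1$. For all $z>0$ and $\beta\ge0$, the pressure exists and infinitely many stationary Gibbs measures $P$ satisfy $I(P)>-\psi$. Since $H\ge0$, these are not minimizers.*

All three results rest on Theorem 4 below. It also allows other monotone multibody terms that share the locality of the area term.

The method has three ingredients.

- We add up the energy from small particles to large ones. This makes the repulsive energy density lower semicontinuous without any tail estimate.
- We derive the DLR equations from a concentration inequality in which only small particles are resampled.
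- We adapt trial states to a boundary condition by deleting individual particles, instead of emptying a corridor.

## 2. The general theorem

All functions below are measurable, all interactions are translation invariant, and constants $C$ may change from line to line. Consider
$$H(\omega)=H_0(\omega)-\sum_{\{x,y\}\subset\omega}v(x,y),\qquad H_0(\omega)=U(\omega)+\sum_{\{x,y\}\subset\omega}\phi(x,y),$$
where $\phi\in[0,\infty]$ and $v\in[0,\infty)$ are symmetric, $U$ is real-valued and $U(\emptyset)=0$.

The mark of $x$ determines a compact *zone* $D_x=q_x+D(m_x)$, real numbers $\bar u_x\ge0$ and $a_x\ge1$, and an integer *size* $\sigma_x\ge\max(\bar u_x,a_x)$ with $D(m_x)\subset B_{\sigma_x}$. We make three assumptions.

**(H1)** For each $L$ there is a decreasing $\tau_L:[0,\infty)\to[0,\infty]$, with $t^{d-1}\tau_L(t)$ integrable near infinity, such that $\phi(x,y)\le\tau_L(|x-y|)$ whenever $\sigma_x,\sigma_y\le L$.

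**(H2)** One of two cases holds.

- *Repulsive case:* $v=0$ and $a\equiv1$. We then put $\delta=1$ and $V=0$.
- *Attractive case:* there are $c,C,s,\alpha,\delta>0$ with $\frac ds+\frac{d+\alpha}{d+\delta}<1$ and $\int e^{a^{d+\delta}}d\rho<\infty$, such that
$$v(x,y)\le C\Big(1+\frac{|x-y|}{a_x+a_y}\Big)^{-d-\alpha},\qquad \phi(x,y)\ge c|x-y|^{-s}\ \text{ if }|x-y|\le c.$$
We then put $V(\omega)=\sum_{y\in\omega}(1+|q_y|/a_y)^{-d-\alpha}$.

Call $\omega$ *admissible* if $V(\omega)<\infty$ and $\phi$ is finite on all its pairs.

**(H3)** The increment $u(x,\omega)=U(\omega\cup x)-U(\omega)$ lies in $[0,\bar u_x]$. It is unchanged when particles $y$ with $D_y\cap D_x=\emptyset$ are deleted from $\omega$. For infinite admissible $\omega$, it converges along the net of finite subsets of $\omega$, and the limit is again denoted $u(x,\omega)$.

In particular, $H_0$ is increasing. In the repulsive case nothing is assumed about the tails of $\rho$.

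### Gibbs measures

Put
$$h_0(x,\omega)=u(x,\omega)+\sum_{y\in\omega}\phi(x,y),\qquad w(x,\omega)=\sum_{y\in\omega}v(x,y),\qquad h=h_0-w.$$
Let $\zeta$ be admissible and $\xi=\{x_1,\dots,x_k\}$. If $\xi\cup\zeta$ is admissible, set $H(\xi|\zeta)=\sum_ih(x_i,\zeta\cup\{x_1,\dots,x_{i-1}\})$. Otherwise set $H(\xi|\zeta)=\infty$. By (H3),
$$H(\xi|\zeta_j)\to H(\xi|\zeta)\quad\text{if }\zeta_j\subset\zeta\text{ and each particle of }\zeta\text{ eventually lies in }\zeta_j.\tag{2.1}$$
For finite $\zeta$ we have $H(\xi|\zeta)=H(\xi\cup\zeta)-H(\zeta)$, so the enumeration of $\xi$ never matters.

A law $P$ is a *Gibbs measure* if it is carried by admissible configurations and, for each bounded Borel $\Lambda$, the conditional law of $\omega_\Lambda$ given $\omega_{\Lambda^c}$ is
$$Z_\Lambda(\omega)^{-1}e^{-H(\xi|\omega_{\Lambda^c})}\,\pi_\Lambda(d\xi),$$
with a finite normalizing constant. These are the DLR equations. The empty configuration gives $Z_\Lambda(\omega)\ge e^{-z|\Lambda|}$.

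For $P\in\mathcal P$, let $P^o$ be the reduced Palm measure on pairs $(x,\omega)$ with $q_x=0$. Thus $P^o[f]=P[\sum_{x\in\omega_{\Lambda_1}}f(x,\omega\setminus x)]$ for translation-invariant $f\ge0$. The DLR equations and Mecke's formula give the Georgii–Nguyen–Zessin identity [10] for stationary Gibbs measures:
$$P^o[f]=\int P\big[f((0,m),\omega)\,e^{-h((0,m),\omega)}\big]\,\rho(dm),\qquad f\ge0.\tag{2.2}$$
In the repulsive case it shows that $P^o[f]\le\int f\,d\rho$ for functions $f\ge0$ of the mark.

Call $P\in\mathcal P$ *tempered* if:

- **(T1)** almost surely, every bounded set meets only finitely many zones;
- **(T2)** for every particle $x$, almost surely $\sum_{y\in\omega}\min(1,\phi(x,y))<\infty$;
- **(T3)** $P^o[a^d]<\infty$.

### The free energy

Write $y\prec x$ if $\sigma_y<\sigma_x$, or if $\sigma_y=\sigma_x$ and $q_y$ precedes $q_x$ lexicographically. Put
$$g(x,\omega)=h_0(x,\omega_{\prec x})\ge0,\qquad\omega_{\prec x}=\{y\in\omega:y\prec x\}.$$
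The $u$-term in $g$ involves only particles within distance $2\sigma_x$ of $x$, so $g$ is defined for every $\omega$. For finite $\omega$, telescoping gives
$$H_0(\omega)=\sum_{x\in\omega}g(x,\omega\setminus x),\qquad H(\omega)=\sum_{x\in\omega}\big(g-\tfrac12w\big)(x,\omega\setminus x).$$
Define
$$F_0(P)=I(P)+P^o[g],\qquad F(P)=F_0(P)-\tfrac12P^o[w],$$
with $F=\infty$ when $F_0=\infty$. We show in (3.5) that $P^o[w]$ is finite when $F_0(P)$ is. Lemma 7 identifies $F$ with $I+e$ when $P^o[\bar u]<\infty$.

**Theorem 4.** *Assume (H1)–(H3).*

*(i) $F$ is bounded below and has compact sublevel sets in $\mathcal P$.*

*(ii) The pressure exists, is finite, and equals $-\min_{\mathcal P}F$.*

*(iii) Every minimizer of $F$ is a Gibbs measure. In particular, a stationary Gibbs measure exists.*

*(iv) Every tempered stationary Gibbs measure minimizes $F$.*

## 3. Semicontinuity and the pressure

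A *box law* is a law $Q$ on configurations in some $\Lambda_n$. For a box law put
$$I(Q)=n^{-d}\mathrm{Ent}(Q|\pi_{\Lambda_n}),\qquad Q^o[f]=n^{-d}Q\Big[\sum_{x\in\omega} f(x,\omega\setminus x)\Big],$$
and define $F_0(Q)$ and $F(Q)$ as above. Let $\bar Q\in\mathcal P$ be obtained by tiling space with independent copies of $Q$ and applying a uniform random shift. For $Q\in\mathcal P$ put $\bar Q=Q$.

We use the following standard facts.

**(E1)** $\mu[f]\le\mathrm{Ent}(\mu|\mu')+\log\mu'[e^f]$. In particular, for $f\ge0$ on $\Lambda\times M$,
$$\mu\Big[\sum_{x\in\omega} f(x)\Big]\le\mathrm{Ent}(\mu|\pi_\Lambda)+\int_{\Lambda\times M}(e^f-1)\,d\lambda.$$

**(E2)** Deleting all particles in a set $A\subset\Lambda\times M$ increases $\mathrm{Ent}(\cdot|\pi_\Lambda)$ by at most $\lambda(A)$. This follows from the monotonicity of relative entropy and the product structure of $\pi$.

**(E3)** The sets $\{I\le c\}$ are compact in the local topology. On them, $P\mapsto P[f]$ is continuous for local $f$ with $|f|\le C(1+\#\omega_\Lambda)$, $\Lambda$ bounded [4, Proposition 2.6]. They are metrizable, since countably many bounded local functions separate laws.

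**(E4)** $I(\bar Q)\le I(Q)$, by convexity, monotonicity and additivity of relative entropy.

Finally, if $f_\Lambda(x,\omega)\ge0$ is invariant under joint translations of $\Lambda,x,\omega$, then for $P\in\mathcal P$,
$$n^{-d}P\Big[\sum_{x\in\omega_{\Lambda_n}}f_{\Lambda_n}(x,\omega\setminus x)\Big]=\int_{\Lambda_1}P^o[f_{\Lambda_n-nt}]\,dt.\tag{3.1}$$
For almost every $t$, the cubes $\Lambda_n-nt$ increase to $\mathbb R^d$. We can therefore pass to the limit in (3.1) by Fatou's lemma or dominated convergence.

### Controlling the attraction

Let $w_L(x,\omega)=\min\big(L,\sum_{y\in\omega,\,|x-y|\le L}v(x,y)\big)$.

**Lemma 5.** *There are $\eta_L\to0$ such that, for finite $\omega$,*
$$\sum_{x\in\omega}(w-w_L)(x,\omega\setminus x)\le\eta_L\Big(H_0(\omega)+\sum_{x\in\omega}a_x^{d+\delta}\Big).$$
*For stationary laws and box laws, $Q^o[w-w_L]\le\eta_L\,Q^o[g+a^{d+\delta}]$.*

*Proof.* Only the attractive case needs proof. Put
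$$b=a^{d+\alpha},\quad\nu=\frac sd,\quad\kappa=\frac{d+\delta}{d+\alpha},\quad\frac1p=\frac1\nu+\frac1\kappa<1,\quad\tau(i)=(1+|i|)^{-d-\alpha}.$$
Let $\omega$ be any configuration. For $i\in\mathbb Z^d$, let $\omega_i=\omega_{i+\Lambda_1}$ and $N_i=\#\omega_i$. We first show that
$$N_i^{1+\nu}\le C\Big(N_i+\sum_{\{x,y\}\subset\omega_i}\phi(x,y)\Big).\tag{3.2}$$
This is clear for bounded $N_i$. For large $N_i$, cut the cell into $k^d$ equal cubes, where $k=\lfloor(N_i/2)^{1/d}\rfloor$. At least $N_i-k^d\ge N_i/2$ pairs share a cube, and each contributes at least $c(k/\sqrt d)^s$. This proves (3.2), and hence
$$S_i:=N_i^{1+\nu}+\sum_{x\in\omega_i}b_x^\kappa\le C\sum_{x\in\omega_i}\big(g(x,\omega\setminus x)+a_x^{d+\delta}\big).\tag{3.3}$$

For $x\in\omega_i$ and $y\in\omega_j$, (H2) gives $v(x,y)\le C(b_x+b_y)\tau(i-j)$. Let $W_j(x)=\sum_{y\in\omega_j}(b_x+b_y)$ and $N=\max(N_i,N_j)$. By the inequalities of Hölder and Young,
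$$\sum_{x\in\omega_i}W_j(x)^p\le C\sum_{x\in\omega_i\cup\omega_j}N^pb_x^p\le C\sum_{x\in\omega_i\cup\omega_j}(N^\nu+b_x^\kappa)\le C(S_i+S_j).$$
Also $W_j\le W_j^p$, since $W_j$ is zero or at least one.

Now $w-w_L\le L^{1-p}w^p+\sum_{y:|x-y|>L}v(x,y)$, and Jensen's inequality gives $w^p\le C\sum_j\tau(i-j)W_j^p$. Therefore
$$\sum_{x\in\omega_i}(w-w_L)\le C\sum_j\tau(i-j)\big(L^{1-p}+\mathbf 1\{|i-j|\ge L-\sqrt d\}\big)(S_i+S_j).$$
Sum over $i$ for finite $\omega$, or take expectations at $i=0$ for a stationary law. Since $\tau$ is summable, (3.3) finishes the proof. ∎

By (E1), $Q^o[a^{d+\delta}]\le I(Q)+C$ and $2L\,Q^o[1]\le I(Q)+ze^{2L}$. The first bound gives
$$Q^o[w-w_L]\le\eta_L(F_0(Q)+C).\tag{3.4}$$
Fixing $L$ with $\eta_L\le\frac12$ and using $w_L\le L$, we obtain
$$Q^o[w]\le F_0(Q)+C,\qquad F(Q)\ge\tfrac12F_0(Q)-C,\tag{3.5}$$
and, for finite $\omega$,
$$H(\omega)\ge\tfrac12H_0(\omega)-\tfrac12\sum_{x\in\omega}(a_x^{d+\delta}+C).\tag{3.6}$$

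By (3.6), $e^{-H}$ is at most $e^{-H_0/2}$ times a function in $L^2(\pi_{\Lambda_n})$. So $Z_n<\infty$, and the box law $G_n=Z_n^{-1}e^{-H}\pi_{\Lambda_n}$ has $F_0(G_n)<\infty$. Every box law $Q$ on $\Lambda_n$ with $F_0(Q)<\infty$ satisfies
$$n^{-d}\mathrm{Ent}(Q|G_n)=F(Q)+n^{-d}\log Z_n.\tag{3.7}$$

### Two approximation lemmas

**Lemma 6.** *Let $(Q_k)$ be a sequence of stationary laws, or of box laws on cubes $\Lambda_{n_k}$ with $n_k\to\infty$. If $\sup_kF(Q_k)<\infty$, then a subsequence of $(\bar Q_k)$ converges to some $P\in\mathcal P$ with $F(P)\le\liminf_kF(Q_k)$.*

*Proof.* Pass to a subsequence along which $F(Q_k)$ tends to its lower limit. By (3.5), $F_0(Q_k)$ is bounded. By (E3) and (E4), we may assume that $\bar Q_k\to P$, and then $I(P)\le\liminf I(Q_k)$.

Call $f(x,\omega)$ *simple* if it is bounded, translation invariant, and depends only on $x$ and the particles within a fixed distance of $x$. We claim that $Q_k^o[f]\to P^o[f]$ for simple $f$.

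By (E3), $\bar Q_k^o[f]\to P^o[f]$. For box laws, $|\bar Q_k^o[f]-Q_k^o[f]|\le2\|f\|_\infty n_k^{-d}Q_k[\#\omega_{\partial_k}]$, where $\partial_k$ is a boundary layer of $\Lambda_{n_k}$ of fixed width. By (E1), for every $t>0$,
$$n_k^{-d}Q_k[\#\omega_{\partial_k}]\le t^{-1}\big(I(Q_k)+ze^t\,n_k^{-d}|\partial_k|\big).$$
Letting $k\to\infty$ and then $t\to\infty$ proves the claim.

Because we order by size, $g$ is the increasing limit of the simple functions
$$\mathbf 1\{\sigma_x\le L\}\,\min\big(L,\ g(x,\omega_{q_x+B_{2L}})\big).$$
Hence $P^o[g]\le\liminf Q_k^o[g]$, and so $F_0(P)\le\liminf F_0(Q_k)<\infty$. Each $w_L$ is simple, so (3.4) gives $Q_k^o[w]\to P^o[w]$. ∎

Let $\omega^L=\{x\in\omega:\sigma_x\le L\}$, and let $P^L$ be its law under $P$.

**Lemma 7.** *Let $P\in\mathcal P$.*

*(a) If $P^o[\bar u+a^{d+\delta}]<\infty$, then $e(P)$ exists. It equals $P^o[g]-\frac12P^o[w]$ if $P^o[g]<\infty$, and $+\infty$ otherwise. Consequently $F(P)=I(P)+e(P)$ whenever $P^o[\bar u]<\infty$.*

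*(b) If $F(P)<\infty$, then $F(P^L)<\infty$ and $\limsup_LF(P^L)\le F(P)$. For each $L$, the box laws $P^L_{\Lambda_n}$ satisfy $F(P^L_{\Lambda_n})\to F(P^L)$.*

*Proof.* (a) As $\Lambda\uparrow\mathbb R^d$, we have $w(x,\omega_\Lambda)\uparrow w(x,\omega)$ and $g(x,\omega_\Lambda)\to g(x,\omega)$. Moreover $g(x,\omega_\Lambda)\le\bar u_x+g(x,\omega)$.

If $P^o[g]<\infty$, then $P^o[w]<\infty$ by Lemma 5, and dominated convergence applies in (3.1). If $P^o[g]=\infty$, Fatou's lemma and (3.6) give $e(P)=\infty$. The last assertion follows because $I(P)<\infty$ implies $P^o[a^{d+\delta}]<\infty$.

(b) By (E2), $I(P^L)\le I(P)+\rho(\sigma>L)$. The ordering gives $(P^L)^o[g]=P^o[g\,\mathbf 1\{\sigma_x\le L\}]\le P^o[g]$. Also $(P^L)^o[w]\uparrow P^o[w]<\infty$. This proves the first two assertions. The last follows from the proof of (a), since $\bar u\le L$ under $P^L$. ∎

**Proof of Theorem 4(i) and (ii).** By (3.5), $F$ is bounded below and each sublevel set lies in a sublevel set of $I$. It is closed by Lemma 6, which proves (i). The empty state has $F(\delta_\emptyset)=z$, so a minimizer $P_*$ exists and $\min F$ is finite.

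By (3.7), $F(G_n)=-n^{-d}\log Z_n\le z$. Lemma 6 gives $\min F\le\liminf(-n^{-d}\log Z_n)$.

Conversely, (3.7) gives $-n^{-d}\log Z_n\le F((P_*^L)_{\Lambda_n})$. Let $n\to\infty$ and then $L\to\infty$. By Lemma 7(b), $\limsup(-n^{-d}\log Z_n)\le\min F$. ∎

## 4. Minimizers are Gibbs measures

Resampling in a sparse array of boxes is a classical device; see for instance [11, §2.5]. For the use of Gaussian concentration together with relative entropy, compare [12].

Let $P$ minimize $F$. It is carried by admissible configurations, since $P^o[g]<\infty$ and $P[V]\le CP^o[a^d]<\infty$. By (3.7), part (ii) and Lemma 7(b),
$$\lim_{L\to\infty}\lim_{n\to\infty}n^{-d}\mathrm{Ent}(P^L_{\Lambda_n}|G_n)=0.\tag{4.1}$$

**The test function.** Fix a bounded Borel set $\Delta$, an integer $k$, and a local function $f$ with values in $[0,1]$. Let $\mathcal B_k$ be the set of configurations in $\Delta$ with at most $k$ particles, all of size at most $k$.

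For admissible $\omega$ and $\xi\in\mathcal B_k$ we have $H(\xi|\omega_{\Delta^c})\ge-C(1+V(\omega))$. Also $\emptyset\in\mathcal B_k$. We may therefore define a probability measure $\gamma(\cdot|\omega)$ on $\mathcal B_k$ proportional to $e^{-H(\xi|\omega_{\Delta^c})}\pi_\Delta(d\xi)$. Put
$$X(\omega)=\mathbf 1_{\mathcal B_k}(\omega_\Delta)\Big(f(\omega)-\int f(\xi\cup\omega_{\Delta^c})\,\gamma(d\xi|\omega)\Big)\in[-1,1].$$
By (2.1) and dominated convergence,
$$X(\omega^{(j)})\to X(\omega)\quad\text{if }\omega^{(j)}\subset\omega\text{ and each particle of }\omega\text{ eventually lies in }\omega^{(j)}.\tag{4.2}$$
We will show that $P[X]=0$.

**Concentration under $G_n$.** Take a large integer $\ell$ with $\Delta\subset\Lambda_\ell$, and let $n$ be an odd multiple of $\ell$. Then $\Lambda_n$ is tiled by cubes $\Lambda_\ell+\ell j$, $j\in J$, where $\#J=(n/\ell)^d$. Let $\Delta_j=\Delta+\ell j$ and $X_j(\omega)=X(\omega-\ell j)$.

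Call $j$ *light* if $\omega_{\Delta_j}-\ell j\in\mathcal B_k$. Let $\hat\omega$ be $\omega$ with $\Delta_j$ emptied for every light $j$, and put
$$\tilde X_j=X_j(\hat\omega\cup\omega_{\Delta_j}).$$

For large $\ell$, emptying the light sets $\Delta_i$ with $i\ne j$ does not affect the translate of $f$ in $X_j$. Nor does it affect the increments $u$ of particles of size at most $k$ in $\Delta_j$. It therefore changes the conditional energy of any $\xi\in\mathcal B_k+\ell j$ by at most
$$k^2\sum_{i\in\mathbb Z^d\setminus0}\ \sup\{(\phi+v)(x,y):\sigma_x,\sigma_y\le k,\ |x-y|\ge\ell|i|/2\}.$$
Infinite energies stay infinite. By (H1) and (H2), this bound tends to $0$ as $\ell\to\infty$. Hence $|X_j-\tilde X_j|\le\varepsilon_\ell$, where $\varepsilon_\ell\to0$ does not depend on $n$, $j$ or the admissible configuration.

Let $\mathcal G_j$ be generated by $\hat\omega$ and the $\omega_{\Delta_i}$, $i\ne j$. The event that $j$ is light equals $\{\hat\omega_{\Delta_j}=\emptyset\}$, so it lies in $\mathcal G_j$. On this event, the conditional law of $\omega_{\Delta_j}$ under $G_n$ is the translated kernel $\gamma$. Off this event, $X_j=0$. Thus $G_n[X_j|\mathcal G_j]=0$, and Hoeffding's lemma gives
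$$G_n[e^{t\tilde X_j}|\mathcal G_j]\le e^{|t|\varepsilon_\ell+t^2/2},\qquad t\in\mathbb R.$$
Each $\tilde X_i$ with $i\neq j$ is $\mathcal G_j$-measurable. We can therefore remove the factors $e^{t\tilde X_j}$ one at a time, which yields
$$\log G_n\Big[e^{t\sum_jX_j}\Big]\le\#J\,\big(2|t|\varepsilon_\ell+t^2/2\big).$$

**Passing to the limit.** By (E1) and stationarity,
$$\frac t{\#J}\sum_{j\in J}P\big[X(\omega^L_{\Lambda_n-\ell j})\big]\le2|t|\varepsilon_\ell+\frac{t^2}2+\ell^d\,n^{-d}\mathrm{Ent}(P^L_{\Lambda_n}|G_n).$$
Any fixed bounded set lies in $\Lambda_n-\ell j$ for all but $o(\#J)$ indices $j$. So by (4.2) the left side tends to $tP[X(\omega^L)]$ as $n\to\infty$. Now let $L\to\infty$, using (4.1) and (4.2). We get $tP[X]\le2|t|\varepsilon_\ell+t^2/2$ for all $t$. Hence $|P[X]|\le2\varepsilon_\ell$, and letting $\ell\to\infty$ gives $P[X]=0$.

By the monotone class theorem, this holds for all bounded measurable $f$. Let $\mu$ be the conditional law of $\omega_\Delta$ given $\omega_{\Delta^c}$. We have shown that, almost surely, $\mu$ agrees on $\mathcal B_k$ with $c_k\,e^{-H(\cdot|\omega_{\Delta^c})}\pi_\Delta$ for some $c_k=c_k(\omega_{\Delta^c})$.

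Evaluating at $\emptyset$ gives $c_k=e^{z|\Delta|}\mu(\{\emptyset\})$, which does not depend on $k$. The sets $\mathcal B_k$ exhaust the configurations in $\Delta$. Hence $\mu=c_1e^{-H(\cdot|\omega_{\Delta^c})}\pi_\Delta$. Since $\mu$ has mass one, $c_1>0$ and $Z_\Delta=1/c_1<\infty$. This proves Theorem 4(iii). ∎

## 5. Tempered Gibbs measures are minimizers

**Lemma 8.** *A stationary Gibbs measure with $P^o[a^d]<\infty$ satisfies $P^o[w]<\infty$.*

*Proof.* Assume the attractive case and keep the notation of Lemma 5. With $\max\emptyset=0$, put
$$T_i=\max_{x\in\omega_i}\Big(b_x^\kappa+\sum_{y\in\omega_i\setminus x}\phi(x,y)\Big),\qquad Y_i=\sum_{x\in\omega_i}b_x,\qquad\bar N=\sum_j\tau(j)N_j.$$
By admissibility, $T_i$ is almost surely finite. By (3.2) and the definitions,
$$N_i\le CT_i^{1/\nu},\qquad Y_i\le CT_i^{1/p},\qquad V\le C\sum_j\tau(j)Y_j.\tag{5.1}$$
The hypothesis gives $\bar N,V\in L^1(P)$. Splitting the sum defining $w$ according to whether $a_y\le a_x$, we find
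$$w(x,\omega\setminus x)\le C(b_x\bar N+V),\qquad x\in\omega_0.\tag{5.2}$$

By (2.2), $P^o[e^{h+b^\kappa}]\le\int e^{a^{d+\delta}}d\rho<\infty$. So $\Xi=\max_{x\in\omega_0}(h(x,\omega\setminus x)+b_x^\kappa)^+$ has all moments.

Since $u\ge0$, we have $\sum_y\phi(x,y)\le h+w$. With (5.2) this gives $T_0\le\Xi+C(T_0^{1/\kappa}\bar N+V)$. Let $\kappa'=\kappa/(\kappa-1)$, and note that $1<\kappa'<\nu$. Young's inequality yields
$$T_0\le C(\Xi+\bar N^{\kappa'}+V).\tag{5.3}$$
In particular $T_0\in L^{1/\kappa'}$.

Suppose that $T_0\in L^t$ for some $t\ge1/\kappa'$. Then $t\nu>1$, so (5.1), stationarity and Minkowski's inequality give $\bar N\in L^{t\nu}$. Also $V\in L^{tp}$: this follows in the same way if $tp\ge1$, and from $V\in L^1$ otherwise. By (5.3),
$$T_0\in L^{t\min(\nu/\kappa',\,p)}.$$
The factor $\min(\nu/\kappa',p)$ exceeds one. By iteration, $T_0,N_0,Y_0,\bar N$ and $V$ have all moments. Now (5.2) gives $P^o[w]\le CP[Y_0\bar N+N_0V]<\infty$. ∎

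**Proof of Theorem 4(iv).** Let $P$ be a tempered stationary Gibbs measure, and write $\Lambda=\Lambda_n$.

*Step 1: $F(P)\le\liminf_nn^{-d}P[-\log Z_{\Lambda_n}]$.*

As in [3, 1], the DLR equations and convexity of relative entropy give
$$0\le\mathrm{Ent}(P_\Lambda|\pi_\Lambda)\le P\big[-H(\omega_\Lambda|\omega_{\Lambda^c})-\log Z_\Lambda(\omega)\big].\tag{5.4}$$
By Lemma 8 and $Z_\Lambda\ge e^{-z|\Lambda|}$, both terms on the right are bounded above by integrable functions. Hence both are integrable. Adding the particles of $\omega_\Lambda$ in the order $\prec$ gives
$$H(\omega_\Lambda|\omega_{\Lambda^c})=\sum_{x\in\omega_\Lambda}\Big(h_0(x,\omega_{\prec x}\cup\omega_{\Lambda^c})-\tfrac12w(x,\omega\setminus x)-\tfrac12w(x,\omega_{\Lambda^c})\Big).$$

The $h_0$-term is nonnegative. It is at least $g(x,\omega\setminus x)$ once $\Lambda$ contains all particles whose zones meet $D_x$, and by (T1) there are finitely many of these. Apply (3.1), with Fatou's lemma for this term and dominated convergence for the other two. This gives
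$$\liminf_nn^{-d}P[H(\omega_{\Lambda_n}|\omega_{\Lambda_n^c})]\ge P^o[g]-\tfrac12P^o[w].$$
Together with (5.4), this proves Step 1, also when $F(P)=\infty$.

*Step 2: $\limsup_nn^{-d}P[-\log Z_{\Lambda_n}]\le\min F$.*

Let $Q=P_*^L$, where $P_*$ is a minimizer. For an admissible boundary condition $\zeta$, put
$$\chi_\Lambda(x,\zeta)=\min\Big(1,\sum_{y\in\zeta_{\Lambda^c}}\big(\phi(x,y)+\mathbf 1\{D_x\cap D_y\ne\emptyset\}\big)\Big).$$
By (T1) and (T2), for every particle $x$,
$$\bar\chi_\Lambda(x):=\int\chi_\Lambda(x,\zeta)\,P(d\zeta)\to0\qquad\text{as }\Lambda\uparrow\mathbb R^d.$$

Fix $\zeta$, sample $\xi$ from $Q$, and let $\xi'=\{x\in\xi_\Lambda:\chi_\Lambda(x,\zeta)<1\}$. By (E2), the relative entropy of the law of $\xi'$ is at most
$$\mathrm{Ent}(Q_\Lambda|\pi_\Lambda)+\int_{\Lambda\times M}\chi_\Lambda(x,\zeta)\,\lambda(dx).$$

No zone of $\xi'$ meets a zone of $\zeta_{\Lambda^c}$, and attraction to $\zeta_{\Lambda^c}$ only lowers the energy. So
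$$H(\xi'|\zeta_{\Lambda^c})\le H(\xi')+\sum_{x\in\xi'}\chi_\Lambda(x,\zeta).$$
Since $H_0$ is increasing,
$$H(\xi')\le H(\xi_\Lambda)+\sum_{x\in\xi_\Lambda\setminus\xi'}w(x,\xi\setminus x).$$
Every deleted particle has $\chi_\Lambda=1$. Apply (E1) to the law of $\xi'$ and the function $-H(\cdot|\zeta_{\Lambda^c})$, and average over $\zeta\sim P$. We obtain
$$P[-\log Z_\Lambda]\le n^dF(Q_\Lambda)+\int_{\Lambda\times M}\bar\chi_\Lambda\,d\lambda+Q\Big[\sum_{x\in\xi_\Lambda}\bar\chi_\Lambda(x)\big(1+w(x,\xi\setminus x)\big)\Big].$$

Since $Q^o[1+w]<\infty$, the last two terms are $o(n^d)$, by dominated convergence in (3.1) for $\pi$ and for $Q$. Letting $n\to\infty$ and then $L\to\infty$, Lemma 7(b) proves Step 2.

The two steps give $F(P)\le\min F$. ∎

## 6. Proofs of Theorems 1 and 2

Take $U=H^{\rm ar}$, $D_x=K_x\oplus B_r$ and $\bar u_x=\beta|D_x|$. Let $\sigma_x$ be the least integer exceeding $\bar u_x+a_x+r+\operatorname{diam}K_x$, with $a$ specified below. Then
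$$u(x,\omega)=\beta\Big|D_x\setminus\bigcup_{y\in\omega}D_y\Big|.$$
So (H3) holds, and for $H^{\rm AO}$ with balls our Gibbs measures are those of [1].

Covering $B_t$ by unit balls shows that $|K\oplus B_t|\le C_t|K\oplus B_1|$. This has two consequences for every $P\in\mathcal P_1$.

- $P^o[\bar u]<\infty$, so $F(P)=I(P)+e(P)$ by Lemma 7(a).
- The expected number of zones meeting $B_t$ is $P^o[|K\oplus B_{r+t}|]<\infty$, so (T1) holds.

By Theorem 4, it remains to check (H1) and (H2), to check (T2) and (T3) on $\mathcal P_1$, and to show that minimizers of $F$ lie in $\mathcal P_1$.

**Proof of Theorem 1.** We are in the repulsive case, and $\phi$ is the hard core or zero. It vanishes unless the zones meet. So (H1) holds and (T1) implies (T2). Condition (T3) says that the intensity is finite, which holds on $\mathcal P_1$.

Let $P$ be any stationary Gibbs measure. In case (b), (2.2) gives $P^o[|K\oplus B_1|]\le\int|K\oplus B_1|\,d\rho<\infty$.

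In case (a) the grains are disjoint. So $P^o[|K|]$, the expected number of grains covering the origin, is at most $1$. By (2.2),
$$P^o[|K\oplus B_1|]\le C+\int(|K\oplus B_1|-C|K|)^+\,d\rho<\infty.$$
Thus all stationary Gibbs measures lie in $\mathcal P_1$. By Theorem 4(iii), so do all minimizers. ∎

**Proof of Theorem 2.** Let $\phi$ and $v$ be the positive and negative parts of the pair potential, and let $a=\max(1,R)$. The condition $s>d+d^2/\delta$ is equivalent to $\frac ds+\frac d{d+\delta}<1$. We may therefore decrease $\alpha$ until $\frac ds+\frac{d+\alpha}{d+\delta}<1$. The assumptions on $\Phi$ give (H1) and
$$v(x,y)+\min(1,\phi(x,y))\le C\Big(1+\frac{|x-y|}{a_x+a_y}\Big)^{-d-\alpha}.\tag{6.1}$$
Since $R\ge R_0$, they also give $\phi(x,y)\ge c(2R_0)^s|x-y|^{-s}$ at small distances. With (1.1), this proves (H2).

On $\mathcal P_1$, (T3) holds by definition. Hence $V<\infty$ almost surely, and (6.1) gives (T2). Finally, a minimizer has finite entropy, so $P^o[a^{d+\delta}]<\infty$ and $P\in\mathcal P_1$. ∎

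**Remark.** These proofs use only that the area term satisfies (H3) with zones $K\oplus B_r$ and $\bar u\le C|K\oplus B_1|$. Theorems 1 and 2 therefore hold with $H^{\rm ar}$ replaced by any such $U$. For hard balls the convergence required in (H3) is automatic, because a bounded set meets only finitely many disjoint balls of radius at least one. This gives the third extension proposed in [1] for interactions with the locality in (H3). Multibody terms without that locality are not treated here.

## 7. Proof of Theorem 3

Theorem 4 applies to both models, so the pressure exists. The empty state is not a Gibbs measure, and so by Theorem 4(iii) it is not a minimizer. Hence
$$-\psi=\min F<F(\delta_\emptyset)=z.\tag{7.1}$$

Dereudre and Houdebert [7] used a space-covering Poisson phase and an entropy comparison for the multitype Widom–Rowlinson model. Part (a) follows their idea.

**(a)** Under $\pi$, each fixed point lies in infinitely many zones almost surely. By Fubini's theorem, almost surely the zones of $\omega_{\Lambda^c}$ cover almost all of $\mathbb R^d$, for every bounded $\Lambda$. So $H(\cdot|\omega_{\Lambda^c})=0$, and $\pi$ is a Gibbs measure. One-particle configurations already give $\pi[H(\omega_{\Lambda_n})]=\infty$.

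The sets $D_x\setminus\bigcup_{y\prec x}D_y$ partition the union of the zones. So $\pi^o[g]$ is $\beta$ times the covered volume fraction, and $F(\pi)=\beta$. If $\beta\ge z$, then by (7.1) $\pi$ does not minimize $F$. Any minimizer is then a second stationary Gibbs measure.

**(b)** Choose $k_0\ge1$ with $3^{-k_0}<r$. Let $\mathcal C=3^{-k_0}(\mathcal C_0+\mathbb Z)$, where $\mathcal C_0$ is the middle-thirds Cantor set. The components of $\mathbb R\setminus\mathcal C$, called gaps, have lengths $3^{-k}$ with $k>k_0$. We fill the horizontal strips over the gaps so that the rectangles accumulate on $\mathbb R\times\mathcal C$. That set then acts as a hard wall.

*One strip.* Let $\Gamma$ be a gap of length $3^{-k}$. Call the $j$-th rectangle *type $j$*. Exactly the types $j\ge k$ fit in the strip $\mathbb R\times\Gamma$.

Hard rectangles contained in this strip form a one-dimensional system with $U=v=0$. The position is the abscissa, the mark consists of the ordinate and the type, and the mark measure is finite. By Theorem 4, this system has a horizontally stationary Gibbs measure. Choose one for each $k$, and use its vertical translates in all gaps of length $3^{-k}$.

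Let $p_k$ be the probability that a given vertical line meets a rectangle in the strip. All rectangles in the strip have length at least $3^k$. Any of them that blocks the insertion of a given type-$k$ rectangle must therefore meet one of the two vertical lines through its ends. So the insertion is allowed with probability at least $1-2p_k$.

The type-$k$ rectangles in the strip that meet a given vertical line form a set of $\lambda$-measure $z2^{-k}\cdot3^k\cdot3^{-k-1}$. At most one of them can be present, since each occupies two thirds of the height. By (2.2),
$$p_k\ge\tfrac z3\,2^{-k}(1-2p_k).$$
Hence $p_k\ge c\,2^{-k}$ with $c=c(z)>0$.

*All strips.* Fill the strips independently. The intensity measure is at most $\lambda$, so the result is almost surely a configuration.

An open interval that meets $\mathcal C$ contains at least $c'2^k$ gaps of length $3^{-k}$, for some $c'>0$ and all large $k$. Apply the second Borel–Cantelli lemma to vertical segments with rational endpoints. It shows that, almost surely, every open set meeting $\mathbb R\times\mathcal C$ meets infinitely many rectangles. This remains true for $\omega_{\Lambda^c}$, for every bounded $\Lambda$, and has two consequences.

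- The zones of $\omega_{\Lambda^c}$ cover the plane, because every gap is shorter than $r$. So the conditional area energy vanishes.
- No rectangle whose interior meets $\mathbb R\times\mathcal C$ can be inserted. Up to a $\lambda$-null set, every other rectangle lies in one strip.

For $\Lambda=[-n,n]^2$, the Gibbs kernel is therefore the product of the one-dimensional Gibbs kernels of the strips with $\Gamma\subset[-n,n]$. By independence, the DLR equations hold for these squares. By consistency of the kernels, they hold for all bounded sets.

The law is invariant under horizontal translations and vertical integer translations. Averaging over vertical shifts in $[0,1)$ gives a stationary Gibbs measure $P_{k_0}\ne\delta_\emptyset$. It has no rectangles of type at most $k_0$. Under $\pi_\Lambda$, that event has probability $\exp(-z(1-2^{-k_0})|\Lambda|)$. Hence
$$I(P_{k_0})\ge z(1-2^{-k_0}).$$
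By (7.1), this exceeds $-\psi$ for all large $k_0$. A law other than $\delta_\emptyset$ cannot avoid every type, so infinitely many of the $P_{k_0}$ are distinct. ∎
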